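\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\far}{far}

\title{Short Proofs for the Widths of Strict Outerconfluent Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strict outerconfluent drawing places the vertices of a graph around a disk and represents each edge by exactly one smooth route through a crossing-free network of tracks. Eppstein proved that the graphs drawn in this way have unbounded clique-width and bounded twin-width. We give short, elementary proofs of both statements. They show that the clique-width can be logarithmic in the number of vertices, and that a greedy algorithm turns the boundary order into a twin-width decomposition of explicitly bounded width.
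\end{abstract}

\section{Introduction}

In a \emph{confluent drawing} \citep{DEGM}, edges share tracks in the way that trains do, and two vertices are adjacent when one can travel smoothly from one to the other. The drawing is \emph{strict} if this can never be done in two different ways \citep{EHLNSV}, and \emph{outerconfluent} if it lies in a disk with the vertices on the boundary. Although the tracks do not cross, a \emph{strict outerconfluent graph} can be dense. Its structure is therefore best measured by parameters that allow dense graphs, such as clique-width and twin-width.

Drawings whose tracks form a tree give graphs of bounded clique-width \citep{EGM}, and \citet{FGKN} extended this to a larger class of tree-like drawings. \citet{Epp} then showed that strict outerconfluent graphs in general have unbounded clique-width, but bounded twin-width. His lower bound passes through rank-width. It locates two long, nearby blocks of vertices on opposite sides of a cut and extracts a matrix of high rank from the tracks nested above them; the resulting bound is sublogarithmic. His upper bound counts drawings, using a linear bound on the number of junctions \citep{EHLNSV} and an exponential bound on the number of planar graphs. It then applies the theorem of \citet{TW4} that hereditary classes of ordered graphs with at most exponential growth have bounded twin-width. He observes that this gives no direct construction of a decomposition, and asks for another proof with a better bound.

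We reprove both results, in the following quantitative form:
\begin{itemize}
\item There are arbitrarily large $n$-vertex strict outerconfluent graphs of clique-width $\Omega(\log n)$ (Theorem~\ref{thm:cw}).
\item Every strict outerconfluent graph has twin-width less than $6\cdot 2^{14}$. Given the graph and the boundary order of a strict outerconfluent drawing, a decomposition achieving this bound can be found in time $O(n^3)$ (Theorem~\ref{thm:tww}).
\end{itemize}
Apart from the fact that two curves in a disk with alternating ends must meet, the only outside result that we use is Menger's theorem.

For the first result we modify Eppstein's layered drawing so that, of any two consecutive points in a layer, one has no track to the next layer. The graph then contains rows and columns that meet as in a grid, and we can count colors directly. The plan of this count comes from the treatment of power graphs by \citet{LRZ}, and the step from equal colors to a complete bipartite subgraph is in the spirit of \citet{GW}.

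For the second result, the main idea is that strictness does not allow two wide bundles of edge curves to cross. The vertices underneath a shortest wide bundle therefore have few different neighborhoods far away, and can be merged. Merging intervals greedily, while grouping their vertices by neighborhood, is a technique of \citet{TW1,TW4}. Our version, which disregards only nearby intervals, is close to that of \citet{BD}.

\section{Definitions}

Graphs are finite, simple, and undirected unless stated otherwise. The following definitions agree with those of \citet{Epp}.

\begin{definition}
An \emph{outerconfluent drawing} in a closed disk consists of finitely many \emph{vertices} on the boundary, points called \emph{junctions}, and smooth curves called \emph{tracks}. Tracks end at vertices and junctions, and are otherwise disjoint from these points and from each other. At least three tracks end at each junction, and they have a common tangent line there. An \emph{edge curve} runs along tracks from a vertex to a vertex, visits no vertex in between, and keeps its direction of travel as it passes each junction. It is not required to be simple. The drawing is \emph{strict} if every track lies on an edge curve, no edge curve ends where it starts, and at most one edge curve leads from any vertex to any other. A \emph{strict outerconfluent graph} is the graph of such a drawing, with two vertices adjacent when an edge curve joins them.
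\end{definition}

\begin{definition}
A graph has \emph{clique-width} at most $c$ if it can be built from single vertices, each carrying one of $c$ colors, by taking disjoint unions, changing all occurrences of one color to another, and adding all edges between two color classes.
\end{definition}

\begin{definition}
A \emph{twin-width decomposition} starts from the partition of the vertices into singleton \emph{clusters} and merges two clusters at a time until one remains. Two clusters are joined by a \emph{red edge} if there is both an edge and a non-edge between them. The \emph{width} of the decomposition is the largest number of red edges ever incident to one cluster, and the \emph{twin-width} of a graph is the least width of a decomposition \citep{TW1}.
\end{definition}

\section{Unbounded clique-width}

Our examples are illustrated in Figure~\ref{fig:H}.

\begin{figure}[t]
\centering
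\begin{tikzpicture}[x=0.44cm,y=1.25cm]
\foreach \x in {0,...,30}
  \draw (\x,0) .. controls (\x,0.2) and (\x+1,0.2) .. (\x+1,0);
\foreach \x in {0,4,...,24}
  \draw (\x,1) .. controls (\x,1.3) and (\x+4,1.3) .. (\x+4,1);
\draw (0,2) .. controls (0,2.45) and (16,2.45) .. (16,2);
\foreach \x in {0,4,...,28}{
  \draw (\x,0) -- (\x,1);
  \draw (\x+2,0) .. controls (\x+2,0.7) and (\x,0.5) .. (\x,1);
  \fill (\x,1) circle (1.2pt);}
\foreach \x in {0,16}{
  \draw (\x,1) -- (\x,2);
  \draw (\x+8,1) .. controls (\x+8,1.7) and (\x,1.5) .. (\x,2);
  \fill (\x,2) circle (1.2pt);}
\foreach \x in {0,...,31} \filldraw[fill=white] (\x,0) circle (2.3pt);
\foreach \x in {2,6,...,30} \filldraw[fill=gray!60] (\x,0) circle (2.3pt);
\foreach \x in {8,24} \filldraw[fill=black] (\x,0) circle (2.3pt);
\foreach \x in {0,4,...,28} \node[below=3pt] at (\x,0) {\scriptsize $\x$};
\end{tikzpicture}
\caption{The part of the drawing of $H_2$ on its first $32$ vertices. Row~$1$ is gray and row~$2$ is black.}
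\label{fig:H}
\end{figure}

\begin{definition}
For $k\ge1$, let $n=3k\cdot4^k$, and let $H_k$ be the graph of the following drawing in the upper half-plane.
\begin{itemize}
\item For $0\le i\le k$ and $0\le j<n/4^i$, place a \emph{node} $p_{i,j}$ of \emph{level} $i$ at the point $(j4^i,i)$. The nodes of level $0$ are the vertices, and we identify $p_{0,j}$ with the integer $j$. All other nodes are junctions.
\item Join each two consecutive nodes of a level by a \emph{horizontal} track.
\item For $i\ge1$, join $p_{i,j}$ by tracks to its two \emph{children}, $p_{i-1,4j}$ and $p_{i-1,4j+2}$.
\item Drawn straight, these tracks do not cross. Bend them slightly, so that at every node the tracks to its children leave vertically downward and all other tracks leave vertically upward.
\end{itemize}
A vertex is \emph{below} a node if it equals that node or descends from it.
\end{definition}

The vertices below $p_{i,j}$ lie in the \emph{block} $[\,j4^i,(j+1)4^i)$ of level $i$. If $j$ is odd, then $p_{i,j}$ has no parent.

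\begin{lemma}
\label{lem:strict}
The drawing of $H_k$ is strict. Two vertices are adjacent exactly when they are below two consecutive nodes of some level.
\end{lemma}

\begin{proof}
A smooth curve that reaches a junction from a child must continue to the parent or along a horizontal track. One that reaches it in any other way must continue to a child. So the edge curves are exactly the routes that climb zero or more levels, follow one horizontal track, and descend. Every track lies on such a route. The two ends of a route lie in different blocks, so they are distinct, and together with the level of the horizontal track they determine the route. One end of that track has no parent, so the same two vertices cannot also be joined at a higher level.
\end{proof}

\begin{observation}
\label{obs:short}
If $u$ is below $p_{i,j}$ and $j$ is odd, then $u$ and all its neighbors lie in $[\,(j-1)4^i,(j+2)4^i)$.
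\end{observation}

Indeed, $u$ has no ancestor above level $i$. Thus $u$ and any neighbor lie in consecutive blocks of some level $\ell\le i$, and hence in equal or consecutive blocks of level $i$.

\begin{definition}
The \emph{columns} of $H_k$ are the $3k$ blocks of level $k$. For $1\le i\le k$, \emph{row} $i$ consists of the vertices that are odd multiples of $4^i/2$.
\end{definition}

The rows are pairwise disjoint, as are the columns, and every row meets every column. Taken in increasing order, the vertices of a column form a path using the horizontal tracks of level $0$. Those of row $i$ form a path using the horizontal tracks of level $i$, because the vertex $j4^i+4^i/2$ is below $p_{i,j}$: go to the second child once, and to the first child thereafter.

The next lemma is standard; see, for instance, \citet{LRZ}.

\begin{lemma}
\label{lem:cut}
A graph with $n\ge2$ vertices and clique-width $c$ has a vertex set $S$ with $n/3\le|S|\le2n/3$ that can be colored with $c$ colors so that vertices of the same color have the same neighbors outside $S$.
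\end{lemma}

\begin{proof}
Trace the construction backward, passing to the larger operand at each disjoint union, until at most $2n/3$ vertices remain. Let $S$ be this set, with its current colors. Then $|S|\ge n/3$. All edges leaving $S$ are added later, and later operations treat vertices of the same color alike.
\end{proof}

\begin{theorem}
\label{thm:cw}
The strict outerconfluent graph $H_k$, which has $n=3k\cdot4^k$ vertices, has clique-width at least $k/5=\Omega(\log n)$.
\end{theorem}

\begin{proof}
Take $S$ and its coloring from Lemma~\ref{lem:cut}. Call a row or column \emph{split} if it meets both $S$ and its complement. If each of these two sides contains a whole column, then all $k$ rows are split. Otherwise one side contains no whole column. This side has at least $k4^k$ vertices, so it meets at least $k$ columns, and they are all split. In either case we have $k$ disjoint split paths. Choose from each an edge $x_ty_t$ with $x_t\in S$ and $y_t\notin S$.

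Suppose that six of the vertices $x_t$ have the same color. Then each of these six is adjacent to all six of the corresponding vertices $y_t$. Among the six chosen edges, take one whose horizontal track has the lowest level $i$. All twelve endpoints are multiples of $4^i/2$. (For columns, $i=0$ and this holds trivially.) One end $u$ of the lowest edge is below a node $p_{i,j}$ with $j$ odd. By Observation~\ref{obs:short}, $u$ and its six neighbors on the other side are seven multiples of $4^i/2$ in a half-open interval of length $3\cdot4^i$. Such an interval contains only six multiples. So each color appears on at most five of the $x_t$, and there are at least $k/5$ colors.
\end{proof}

\section{Bounded twin-width}

Throughout this section we fix a strict outerconfluent drawing of a graph. The drawing is needed only for the analysis; the algorithm sees just the graph and the cyclic order of its vertices.

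\subsection{Gates}

\begin{definition}
A \emph{gate} is either a vertex, or a junction together with one of the two directions of travel along its tangent line. A directed edge curve passes through a sequence of gates, beginning and ending with vertices. For disjoint vertex sets $X$ and $Y$, an \emph{$X$--$Y$ curve} is an edge curve directed from $X$ to $Y$. We write $\tau(X,Y)$ for the size of a smallest set of gates that contains a gate of every $X$--$Y$ curve.
\end{definition}

Directed edge curves can be \emph{spliced}: if two of them pass through a junction in the same direction, then following the first up to that point and the second afterward gives an edge curve.

\begin{lemma}
\label{lem:neighborhoods}
The vertices of $X$ have at most $2^{\tau(X,Y)}$ different neighborhoods in $Y$.
\end{lemma}

\begin{proof}
Let $Z$ be a set of $\tau(X,Y)$ gates meeting all $X$--$Y$ curves. For $x\in X$, let $Z(x)$ consist of the gates of $Z$ on the $X$--$Y$ curves that start at $x$. Suppose that $Z(x)=Z(x')$ and that $x$ is adjacent to $y\in Y$. The curve from $x$ to $y$ uses a gate of $Z$, which also lies on an $X$--$Y$ curve starting at $x'$. If this gate is a vertex, then $x'=x$ or the second curve ends at $y$. Otherwise we can splice the two curves. In each case $x'$ is adjacent to $y$, so $Z(x)$ determines the neighborhood of $x$ in~$Y$.
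\end{proof}

We use the directed form of the theorem of \citet{Men}: for node sets $X$ and $Y$ of a finite directed graph, the maximum number of node-disjoint paths from $X$ to $Y$ equals the minimum size of a node set that meets all such paths.

\begin{observation}
\label{obs:menger}
There are $\tau(X,Y)$ different $X$--$Y$ curves of which no two share a gate.
\end{observation}

To see this, form a directed graph on the gates, with an arc for each of the two traversals of each track. Delete the vertices of the drawing outside $X\cup Y$, the arcs entering $X$, and the arcs leaving $Y$. The walks from $X$ to $Y$ are now exactly the $X$--$Y$ curves, and Menger's theorem applies.

\subsection{Crossing bundles}

An \emph{interval} is a set of vertices that are consecutive around the boundary of the disk. The next lemma contains our only use of planarity or strictness in this section.

\begin{lemma}
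\label{lem:cross}
Let $A,B,C,D$ be disjoint intervals, in this cyclic order. If $\tau(A,C)\ge3$, then $\tau(B,D)\le12$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:menger}, there is a triple of $A$--$C$ curves of which no two share a gate. Their reversals form a second triple with this property. Every $B$--$D$ curve $\alpha$ meets each of the three curves, because their ends alternate around the disk. It has no vertex in common with them, so it meets each at a junction, and there it shares a gate with that curve or with its reversal. Hence $\alpha$ shares gates with two members of the same triple. That is, for some ordered pair $(f,g)$ of distinct members of one triple, $\alpha$ passes through a gate $p$ of $f$ and later through a gate $q$ of $g$. There are twelve such pairs, so it suffices to find, for each pair, one gate lying on all the curves $\alpha$ that have this property.

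Follow $f$ up to $p$, then $\alpha$ up to $q$, and then $g$. This is an edge curve $h$ from the start of $f$ to the end of $g$, and by strictness $h$ does not depend on $\alpha$. Let $z$ be the first gate of $h$ that is not a gate of $f$. The gates of $h$ up to $p$ belong to $f$, and $q$ does not. So $z$ exists and lies on the part of $h$ taken from $\alpha$. Since $z$ depends only on $f$ and $g$, it is the required gate.
\end{proof}

\subsection{Twin-width}

\begin{definition}
A \emph{division} is a partition of the vertices into nonempty intervals. These intervals are cyclically ordered. For an interval $I$ of a division, $\far(I)$ is the union of the intervals that are at least three steps from $I$ in both directions.
\end{definition}

\begin{lemma}
\label{lem:merge}
In any division with at least two intervals, some two consecutive intervals can be merged into an interval $A$ that satisfies $\tau(A,\far(A))\le14$ in the new division.
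\end{lemma}

\begin{proof}
Number the intervals $I_0,\dots,I_{m-1}$ in cyclic order, with indices modulo $m$. For $r\le m-3$, put
\[
A_i=I_i\cup I_{i+1},\qquad F_{i,r}=I_{i+4}\cup\dots\cup I_{i+r},
\]
where $F_{i,r}$ is empty if $r<4$. Merging $I_i$ with $I_{i+1}$ gives $\far(A_i)=F_{i,m-3}$. If $\tau(A_i,F_{i,r})\le2$ for all $i$ and $r$, then any merge will do.

Otherwise, choose $i$ and $r$ with $\tau(A_i,F_{i,r})\ge3$ and with $r$ as small as possible. Then $r\ge4$. Let $D=I_{i+r+1}\cup\dots\cup I_{i+m-1}$. The intervals $A_i,A_{i+2},F_{i,r},D$ are disjoint and in this cyclic order, so $\tau(A_{i+2},D)\le12$ by Lemma~\ref{lem:cross}. The minimality of $r$ gives $\tau(A_{i+2},F_{i+2,r-2})\le2$. Since
\[
F_{i+2,m-3}=I_{i+6}\cup\dots\cup I_{i+m-1}\subseteq F_{i+2,r-2}\cup D,
\]
we may take $A=A_{i+2}$.
\end{proof}

\begin{theorem}
\label{thm:tww}
Every strict outerconfluent graph has twin-width less than $6\cdot2^{14}$. Given an $n$-vertex graph and the boundary order of one of its strict outerconfluent drawings, a decomposition of width less than $6\cdot2^{14}$ can be constructed in time $O(n^3)$.
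\end{theorem}

\begin{proof}
Let $N=2^{14}$. Given a division, split each interval $I$ into \emph{classes}, putting two vertices in the same class when they have the same neighbors in $\far(I)$. If intervals $I$ and $J$ are at least three steps apart, then $J\subseteq\far(I)$ and $I\subseteq\far(J)$. So between a class of $I$ and a class of $J$, either all edges are present or none are.

Start from the division into singletons. In each round, merge two consecutive intervals whose union has at most $N$ classes in the new division. Lemmas~\ref{lem:merge} and~\ref{lem:neighborhoods} guarantee such a pair. A merge never increases the number of steps between intervals, so if an old interval $I$ lies in a new interval $I'$, then $\far(I')\subseteq\far(I)$. Therefore each new class is a union of old classes, and every interval continues to have at most $N$ classes. After $n-1$ rounds there is a single interval with a single class.

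We obtain a decomposition by passing, in each round, from the old classes to the new ones by pairwise merges in any order. At every moment of the round, each cluster is a union of old classes and lies inside a new class. So a cluster in a new interval $I'$ can have red edges only to clusters in the at most five new intervals within two steps of $I'$, including $I'$ itself. These are made of at most six old intervals, and thus contain at most $6N$ clusters. The width is therefore less than $6N$.

The classes of an interval $A$ can be found in time $O(|A|\,n)$ by radix sorting its rows of the adjacency matrix, restricted to the columns of $\far(A)$. Testing all consecutive pairs and recomputing the classes thus takes time $O(n^2)$ per round, and $O(n^3)$ in total.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:cw} raises the lower bound on clique-width from sublogarithmic to logarithmic. It does not settle the question of \citet{Epp} of whether faster growth is possible.

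The constant in Theorem~\ref{thm:tww} comes almost entirely from allowing every subset of fourteen gates in Lemma~\ref{lem:neighborhoods}, and we have not tried to optimize it. Finding a decomposition when the boundary order is not supplied is a separate problem, on which our argument says nothing. Nor does the argument cover non-strict outerconfluent drawings, since Lemma~\ref{lem:cross} depends on the uniqueness of edge curves. It would be interesting to know whether a restriction on three or more pairwise crossing bundles can take the place of that lemma.

\end{document}
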